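\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,amsmath,amsthm,enumerate}
\usepackage[centering]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\hdim}{\dim_H}
\DeclareMathOperator{\hdimu}{\overline{\dim}_H}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\lm}{\mathcal L}
\newcommand{\hc}{\mathcal H_\infty}
\newcommand{\cg}{\mathcal G}
\newcommand{\cn}{\mathcal N}
\newcommand{\cs}{\mathcal S}
\newcommand{\scg}{\mathscr G}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Mass transference without conformality]{A dimensional mass transference principle from balls to open sets without conformality}
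\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.~He proved a mass transference principle from balls to open sets for a possibly singular measure, assuming that almost every point lies in arbitrarily small, almost conformal copies of that measure. We show that in dimensions at most three these copies may be arbitrary affine copies, with no restriction on their eccentricity or their overlaps. The optimal exponent and the large intersection property are retained. In particular, the principle holds in these dimensions for every self-affine measure whose attractor has non-empty interior.

In higher dimensions we obtain the same result under a weak form of the Nikodym maximal conjecture. An input of this kind is unavoidable, since the statement for all dimensions implies the Kakeya conjecture for box dimension. For nonlinear copies we prove the principle in every compact Ahlfors regular metric space under volume and packing conditions. This contains He's theorem. Without the packing condition it fails already in the plane.
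\end{abstract}
\maketitle

\section{Introduction}

Much of metric Diophantine approximation concerns the size of $\limsup$ sets. The model case is the set $W(\tau)$ of $x\in[0,1]$ such that $|x-p/q|<q^{-\tau}$ for infinitely many rationals $p/q$. Dirichlet's theorem shows that $W(2)$ has full measure, and the Jarn\'ik--Besicovitch theorem states that $\hdim W(\tau)=2/\tau$ for $\tau\ge2$. The mass transference principle of Beresnevich and Velani \cite{BV} derives the lower bound in the second statement from the first statement alone. Let us fix some notation before describing it.

We write $a\ll b$ if $a\le Cb$ for a constant $C$, and $a\asymp b$ if $a\ll b\ll a$. The diameter of a set $E$ is $|E|$, its open $r$-neighbourhood is $E^{[r]}$, and $\lm$ is Lebesgue measure. The Hausdorff content $\hc^s(E)$ is the infimum of $\sum|U_i|^s$ over countable covers $\{U_i\}$ of $E$. Covering by balls changes it by a bounded factor. Balls $B(x,r)$ are open. Throughout, $X$ is a compact metric space with a $\delta$-Ahlfors regular probability measure $\mu$, so that $\mu(B(x,r))\asymp r^\delta$ for $0<r<|X|$.

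According to \cite{BV}, if $r_n\to0$ and $\limsup B(x_n,r_n)$ has full $\mu$-measure, then $\limsup B(x_n,r_n^\tau)$ has dimension at least $\delta/\tau$ for every $\tau\ge1$. Koivusalo and Rams \cite{KR} replaced the shrunken balls by open sets of any shape. In dynamical problems, however, the first $\limsup$ set is often known to be full only for a singular measure $\nu$. One then expects $\delta$ to be replaced by
\[
\hdimu\nu:=\operatorname*{ess\,sup}_{x}\ \liminf_{r\to0}\frac{\log\nu(B(x,r))}{\log r},
\]
the essential supremum being taken with respect to $\nu$. Barral and Seuret \cite{BS} proved results of this type for measures with self-similarity properties, and Durand \cite{Du} added the large intersection property, which goes back to Falconer \cite{Fa}. Daviaud treated self-similar and weakly conformal measures with arbitrary overlaps \cite{Da1,Da2}.

\begin{defn}[\cite{Fa,He1}]
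For $0<s\le\delta$, a $G_\delta$-set $E\subset X$ belongs to $\scg^s(X)$ if there is $c>0$ such that $\hc^t(E\cap B)>c\,\hc^t(B)$ for all balls $B$ and all $0<t<s$.
\end{defn}

This class is stable under countable intersections, and its members have dimension at least $s$; see \cite{He1}. It is convenient to give a name to the conclusion that we seek.

\begin{defn}
A Borel probability measure $\nu$ on $X$ has the \emph{transference property} if $\limsup E_n\in\scg^s(X)$ whenever $s>0$, the balls $B_n=B(x_n,r_n)$ and the open sets $E_n\subset B_n$ satisfy
\begin{equation}\label{eq:hyp}
r_n\to0,\qquad \nu\Big(\limsup_{n\to\infty}B_n\Big)=1,\qquad \hc^s(E_n)\gg r_n^{\hdimu\nu}.
\end{equation}
\end{defn}

Our starting point is the following theorem.

\begin{thm}[He {\cite[Theorem 1.4]{He2}}]\label{t:He}
Let $X\subset\R^d$. Suppose that there are closed sets $F_n\subset X$ with $|F_n|\to0$, $\nu(F_n)>0$ and $\mu(\limsup F_n)=1$, and bijections $f_n:F_n\to X$ such that, uniformly in $n$,
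\begin{equation}\label{eq:qsc}
|f_n(x)-f_n(y)|\asymp\frac{|x-y|}{|F_n|}\quad\text{and}\quad \nu(f_n^{-1}E)\asymp\nu(F_n)\nu(E)
\end{equation}
for $x,y\in F_n$ and Borel sets $E$. Then $\nu$ has the transference property.
\end{thm}

The first condition in \eqref{eq:qsc} forces the sets $F_n$ to be round. The second is not designed for overlapping copies, where $F_n$ also receives mass from its neighbours. The aim of this paper is to dispense with both. We keep only the following structure.

\begin{defn}
A sequence of contractions $g_n:X\to X$, with images $F_n=g_n(X)$, is a \emph{replicating system} for $\nu$ if
\begin{enumerate}[\upshape(1)]
\item each $g_n$ is $\nu$-nonsingular, that is, $\nu(g_n^{-1}N)=0$ whenever $\nu(N)=0$;
\item the Lipschitz constants of the $g_n$ tend to $0$, and $\mu(\limsup F_n)=1$.
\end{enumerate}
\end{defn}

For affine maps the $F_n$ may be thin tubes pointing in many directions, and the Nikodym problem enters. Let $T_r(x,e)\subset\R^d$ be the $r$-neighbourhood of the unit segment with midpoint $x$ and direction $e$. Consider the following statement.

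\smallskip
\noindent$(\mathrm N_d)$ \emph{For every $\ve>0$ there are $p,C\ge1$ such that, for all measurable $E\subset\R^d$, all $0<r\le1/2$ and all $\theta>0$,}
\[
\lm\big\{x:\lm(E\cap T_r(x,e))>\theta\lm(T_r(x,e))\text{ for some }e\big\}\le Cr^{-\ve}\theta^{-p}\lm(E).
\]

\noindent The Nikodym maximal conjecture predicts this with $p=d$. For $d=2$ it is due to C\'ordoba \cite{Co}, and $(\mathrm N_3)$ follows from the theorem of Wang and Zahl \cite{WZ}; see Lemma \ref{l:N3}.

\begin{thm}\label{t:main}
Let $\{g_n\}$ be a replicating system for $\nu$. Then $\nu$ has the transference property in each of the following cases.
\begin{enumerate}[\upshape(A)]
\item $X\subset\R^d$, $\delta=d\le3$, and the maps $g_n$ are affine. The same holds for $\delta=d\ge4$ if $(\mathrm N_d)$ is true, or if the linear parts of the $g_n$ are diagonal.
\item $X$ is arbitrary, and uniformly in $n$, in Borel sets $E$ and in balls $B$:
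\begin{enumerate}[\upshape(B1)]
\item $\mu(F_n)\,\mu(g_n^{-1}E)\ll\mu(E\cap F_n)$;
\item $B$ contains finitely many of the $F_n$, disjoint up to $\mu$-null sets, whose total $\mu$-measure is $\gg\mu(B)$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{t:He} is contained in case (B). Take $g_n=f_n^{-1}$ for $n$ large. The second condition in \eqref{eq:qsc} makes $g_n$ nonsingular. Since $\mu$ is comparable to $\mathcal H^\delta$, the first gives $\mu(g_nS)\asymp|F_n|^\delta\mu(S)$, and hence (B1). As $\mu(F_n)\asymp|F_n|^\delta$, the $5r$-covering lemma gives (B2). In particular, the assumption $X\subset\R^d$ in Theorem \ref{t:He} is not needed.
\end{rem}

\begin{rem}
The exponent $\hdimu\nu$ in \eqref{eq:hyp} cannot be raised to any $\alpha\in(\hdimu\nu,\delta]$. Indeed, $\nu$ is carried by a set of dimension less than $\alpha$. So there are balls with $\nu(\limsup B_n)=1$ and $\sum r_n^a<\infty$ for some $a<\alpha$. The choice $E_n=B_n$, $s=\alpha$ then gives a $\limsup$ set of dimension at most $a<s$.
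\end{rem}

\begin{rem}
Case (A) is the main result, while case (B) is short. In both we show that sets of full $\nu$-measure have large Hausdorff content in every ball. This is a lower bound for Daviaud's essential content, on which his general transference theorem \cite{Da1} is based. He established such bounds in the conformal settings of \cite{Da1,Da2}. The passage from this bound to the transference property follows Eriksson-Bique \cite{EB} and He \cite{He1}, and we claim no novelty for it.

The difficulty in (A) is that $(\mathrm N_d)$ only bounds the volume of the region where the $F_n$ pile up, and a singular measure may live on that region. We overcome this by composing the maps at random and arguing by induction on the rank of the projections of the resulting stationary measure. The use of projections of all ranks is suggested by the Ledrappier--Young formula for self-affine measures \cite{BK,Fe}, although we do not use that formula.
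\end{rem}

Our application concerns \emph{self-affine measures}, that is, probability measures $\nu=\sum_{i=1}^mp_i(\phi_i)_*\nu$ with $p_i>0$ and invertible affine contractions $\phi_i$. The support of $\nu$ is the attractor of the maps $\phi_i$. No separation, domination or irreducibility is assumed.

\begin{thm}\label{t:sa}
Let $\nu$ be a self-affine measure on $\R^d$ whose attractor $Y$ has non-empty interior. Assume that $d\le3$, or that $(\mathrm N_d)$ holds, or that the linear parts are diagonal. If $s>0$, balls $B_n=B(x_n,r_n)$ and open sets $E_n\subset B_n$ of $\R^d$ satisfy \eqref{eq:hyp}, then
\[
Q\cap\limsup_{n\to\infty}E_n\in\scg^s(Q)\quad\text{for every closed cube }Q\subset Y.
\]
In particular, $\hdim\limsup B(x_n,r_n^\tau)\ge(\hdimu\nu)/\tau$ for all $\tau\ge1$.
\end{thm}

The last theorem shows the limits of Theorem \ref{t:main}.

\begin{thm}\label{t:sharp}
\begin{enumerate}[\upshape(1)]
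\item There is a probability measure on $[0,1]^2$ without the transference property which has a replicating system of $C^\infty$ embeddings, each with constant Jacobian.
\item Suppose that some compact set in $\R^n$ contains a unit segment in every direction and has lower box dimension less than $n$. Then, for some $d$, there is a probability measure on $[0,1]^d$ without the transference property which has an affine replicating system.
\end{enumerate}
\end{thm}

\begin{rem}
By (1), affinity cannot be dropped from (A), and (B2) cannot be dropped from (B). We have not proved (A) unconditionally for $d\ge4$. By (2), doing so for all $d$ would prove the Kakeya conjecture for box dimension. A proof that Kakeya sets in $\R^4$ have full Hausdorff dimension has been announced in \cite{OA}. We do not know how to deduce $(\mathrm N_4)$ from that statement, and we do not use it.
\end{rem}

Section \ref{s:pre} contains the tools. Theorem \ref{t:main} is proved in Section \ref{s:proof}, Theorem \ref{t:sa} in Section \ref{s:sa}, and Theorem \ref{t:sharp} in Section \ref{s:sharp}.

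\section{Preliminary}\label{s:pre}

We use the mass distribution principle in the following form: if a Borel measure $\xi$ is carried by $E$ and $\xi(B(x,r))\ll r^a$ for all balls, then $\hc^a(E)\gg\xi(E)$. Our measures have bounded total mass, so only small radii need checking. We also need a criterion for large intersections.

\begin{thm}[{\cite[Corollary 2.6]{He1}}]\label{t:lip}
Let $0<s\le\delta$ and let $V_\ell\subset X$ be open. Suppose that for each $0<t<s$ there is $c>0$ with $\limsup_{\ell}\hc^t(V_\ell\cap B)>c\mu(B)$ for all balls $B$. Then $\limsup V_\ell\in\scg^s(X)$.
\end{thm}

\begin{lem}\label{l:frost}
\begin{enumerate}[\upshape(1)]
\item If $0<b<\hdimu\nu$, then some probability measure $\lambda$, absolutely continuous with respect to $\nu$, satisfies $\lambda(B(x,r))\ll r^b$ for all balls. In particular $\hdimu\nu\le\delta$.
\item Let $\lambda$ be any measure on $X$ with $\lambda(B(x,r))\le Cr^b$ for $0<r\le1$, and let $g:X\to X$ be $1$-Lipschitz. Then, for Borel sets $S$ and $0<r\le1$,
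\[
\lambda(g^{-1}S)\ll C\,r^{b-\delta}\,\mu\big(g^{-1}(S^{[r]})\big).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $N$ large, the set of $x$ with $\nu(B(x,r))\le r^b$ for all $r<1/N$ has positive $\nu$-measure. Restrict $\nu$ to it and normalize.

(2) Take a maximal $r$-separated subset of $g^{-1}S$. The balls of radius $r$ around its points cover $g^{-1}S$. Those of radius $r/2$ are disjoint and lie in $g^{-1}(S^{[r]})$.
\end{proof}

The next lemma is a variant of an argument of Eriksson-Bique \cite{EB}. It holds in any separable metric space.

\begin{lem}\label{l:shrink}
Let $0<t<s\le\alpha$ and $a=\alpha-s+t$. Let $E_n\subset B_n=B(x_n,r_n)$, $n\in\cn$, satisfy $r_n\le1$ and $\hc^s(E_n)\ge c\,r_n^\alpha$. Then
\[
\hc^t\Big(\bigcup_{n\in\cn}E_n\Big)\gg\min\Big\{1,\hc^a\Big(\bigcup_{n\in\cn}B_n\Big)\Big\},
\]
with a constant depending only on $c$ and $\alpha$.
\end{lem}
\begin{proof}
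Since $|E_n|\le2r_n$, we have $\hc^t(E_n)\ge(2r_n)^{t-s}\hc^s(E_n)\gg r_n^a$. Let $\{U_i\}$ cover $\bigcup E_n$. We may assume $\sum|U_i|^t\le1$. By the $5r$-covering lemma there is $\cn'\subset\cn$ such that the balls $2B_n$, $n\in\cn'$, are disjoint and the balls $10B_n$ cover $\bigcup_{\cn}B_n$.

Let $n\in\cn'$. If $E_n$ meets some $U_i$ with $|U_i|\ge r_n$, then $10B_n$ lies in the $11|U_i|$-neighbourhood of $U_i$. Otherwise all the $U_i$ meeting $E_n$ lie in $2B_n$, and the sum of their $|U_i|^t$ is $\gg r_n^a$. No $U_i$ is used for two indices of the second kind. As $a\ge t$, we get $\hc^a(\bigcup B_n)\ll\sum|U_i|^a+\sum|U_i|^t\le2\sum|U_i|^t$.
\end{proof}

\begin{prop}\label{p:reduce}
Suppose that for each $0<a<\hdimu\nu$,
\begin{equation}\label{eq:goal}
\hc^a(U\cap B)\gg\mu(B)
\end{equation}
uniformly in balls $B$ and Borel sets $U$ with $\nu(U)=1$. Then $\nu$ has the transference property.
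\end{prop}
\begin{proof}
Assume \eqref{eq:hyp} and put $\alpha=\hdimu\nu$. Since $\hc^s(E_n)\le(2r_n)^s$, we have $s\le\alpha\le\delta$. Fix $0<t<s$ and a ball $B$, and let $a=\alpha-s+t<\alpha$. Let $\cn$ consist of the $n\ge\ell$ for which $B_n$ meets $\frac12B$. For $\ell$ large these balls lie in $B$. They cover $U\cap\frac12B$, where $U=\bigcup_{n\ge\ell}B_n$ has full $\nu$-measure. By \eqref{eq:goal} and Lemma \ref{l:shrink}, the set $V_\ell=\bigcup_{n\ge\ell}E_n$ satisfies $\hc^t(V_\ell\cap B)\gg\mu(B)$. Now apply Theorem \ref{t:lip}.
\end{proof}

We turn to the estimates for tubes. An $r$-tube is a set of the form $T_r(x,e)$.

\begin{thm}[Wang--Zahl {\cite[Theorem 1.2]{WZ}}]\label{t:WZ}
For every $\ve>0$ there is $p>1$ such that the following holds for all small $r$. Let $\mathbb T$ be a family of $r$-tubes in the unit ball of $\R^3$, of which at most $100w_1w_2r^{-2}$ lie in any $w_1\times w_2\times2$ rectangular prism. If $Y(T)\subset T$ and $\lm(Y(T))\ge\theta\lm(T)$ for each $T\in\mathbb T$, then
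$\lm(\bigcup_TY(T))\ge r^\ve\theta^p\sum_T\lm(T)$.
\end{thm}

\begin{lem}\label{l:N3}
$(\mathrm N_d)$ holds for $d\le3$.
\end{lem}
\begin{proof}
For $d=1$, and for $r$ bounded below in any dimension, this is Chebyshev's inequality. For $d=2$ it follows from the $L^2$ bound in \cite{Co}.

Let $d=3$ and let $r$ be small. Tubes centred in a cube of side $1/4$ lie in the concentric unit ball, and for a tiling by such cubes these balls have bounded overlap. After permuting coordinates, it therefore suffices to bound the measure of the set $\Omega$ of those $x$ in one cube which admit a direction $e$ as in $(\mathrm N_3)$ with $|e_3|\ge1/2$.

Some horizontal plane $\Pi$ meets $\Omega$ in a set of area at least $\lm(\Omega)$. Choose $\gg\lm(\Omega)r^{-2}$ points of $\Omega\cap\Pi$ that are $2r$-separated, and one tube for each. Suppose that a $w_1\times w_2\times2$ prism contains $m\ge1$ of these tubes. Its section by $\Pi$ then has area at least $m\pi r^2$, and it contains points at distance $1/4$ from $\Pi$ on both sides. By convexity $2w_1w_2\ge m\pi r^2/6$. Thus Theorem \ref{t:WZ} applies with $Y(T)=E\cap T$. It shows that the part of $E$ in the unit ball has measure $\gg r^\ve\theta^p\lm(\Omega)$.
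\end{proof}

From now on $\BB$ is the closed unit ball of $\R^d$. We use $(\mathrm N_d)$ only through the following lemma.

\begin{lem}\label{l:convex}
Assume $(\mathrm N_d)$. For every $0<\ve<1$ there is $0<\eta<\ve$ with the following property. Let $K_j\subset2\BB$ be finitely many convex bodies and let $G_j\subset K_j$ be disjoint Borel sets. If $0<r\le1$, $C_0\ge1$ and $E$ is a Borel set with $\lm(E^{[r]})\le C_0r^\ve$, then
\[
\sum_j\lm(G_j)\frac{\lm(E\cap K_j)}{\lm(K_j)}\ll C_0r^\eta,
\]
with a constant depending only on $d$ and $\ve$. If the $K_j$ are axis-parallel ellipsoids, this holds without $(\mathrm N_d)$.
\end{lem}
\begin{proof}
Let $p$ correspond to $\ve/2$ in $(\mathrm N_d)$. Put $\eta=\ve/(2p+2)$ and $\theta=r^\eta$. The indices with $\lm(E\cap K_j)\le\theta\lm(K_j)$ contribute $\ll\theta$. It suffices to show that the union of the other $K_j$ has measure $\ll C_0\theta$.

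Let $x$ lie in one of them. By polar coordinates at $x$, there is a segment starting at $x$, of length $\ell\le4$, which meets $E$ in a set of length greater than $\theta\ell/d$. If $\ell<r$, then $x\in E^{[r]}$. Otherwise choose $k\ge1$ with $2^{k-2}r<\ell\le2^{k-1}r$. Then $E^{[r]}$ fills a proportion $\gg\theta$ of the tube of length $2^kr$ and radius $r$ centred at $x$ in the direction of the segment. By $(\mathrm N_d)$ after rescaling, the set of such $x$ has measure $\ll2^{k\ve/2}\theta^{-p}\lm(E^{[r]})$. Summing over $2^k\le16/r$ gives $\ll C_0r^{\ve/2}\theta^{-p}=C_0\theta$.

For axis-parallel ellipsoids the sum is $\ll\int_{2\BB}\mathcal M\one_E$, where $\mathcal M$ is the strong maximal operator. As $\mathcal M$ is bounded on $L^2$, we may take $\eta=\ve/2$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

By Proposition \ref{p:reduce} we have to prove \eqref{eq:goal}.

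In case (B), take $\lambda$ from Lemma \ref{l:frost}(1) with $b=a$. Let $F_n$, $n\in I$, be the sets that (B2) provides in $B$, and put $\xi=\sum_{n\in I}\mu(F_n)(g_n)_*\lambda$. This measure has mass $\gg\mu(B)$. By nonsingularity it is carried by $U\cap B$. Lemma \ref{l:frost}(2) and (B1) give
\[
\xi(B(x,r))\ll r^{a-\delta}\sum_{n\in I}\mu\big(B(x,2r)\cap F_n\big)\ll r^a,
\]
and \eqref{eq:goal} follows.

In case (A) we have $\mu\asymp\lm|_X$, so \eqref{eq:goal} follows from the next result with $Y=X$. It requires no regularity of the underlying set.

\begin{thm}\label{t:content}
Let $Y\subset\R^d$ be compact with $\lm(Y)>0$, and let $\nu$ be a Borel probability measure on $Y$. Let $g_n:Y\to Y$ be $\nu$-nonsingular affine maps such that $|g_n(Y)|\to0$ and $\lm(Y\setminus\limsup g_n(Y))=0$. Assume that $(\mathrm N_d)$ holds or that the linear parts are diagonal. Then for each $0<a<\hdimu\nu$,
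\[
\hc^a(U\cap O)\gg\lm(Y\cap O)
\]
uniformly in open sets $O\subset\R^d$ and Borel sets $U$ with $\nu(U)=1$.
\end{thm}

Write $A_g$ for the linear part of an affine map $g$. We may assume $0\in Y\subset\frac12\BB$. As $Y$ lies in no hyperplane, $\|A_{g_n}\|\to0$. Discard the non-invertible maps, whose images are null, and the finitely many maps with $\|A_{g_n}\|>1/2$. Let $\cs$ be the semigroup generated by the rest. Its elements are $\nu$-nonsingular, and they map $Y$ into $Y$ and $\BB$ into $\BB$.

Let $O$ be open with $\lm(Y\cap O)>0$, and let $\rho>0$. By the covering hypothesis there are a finite family $\cg\subset\cs$ and disjoint Borel sets $G_g$, $g\in\cg$, of positive measure, such that
\begin{equation}\label{eq:select}
\|A_g\|\le\rho,\qquad G_g\subset g(Y)\subset O,\qquad\sum_{g\in\cg}\lm(G_g)\ge\tfrac12\lm(Y\cap O).
\end{equation}

The heart of the proof is that $\cs$ contains arbitrarily small maps whose images are spread out almost as well as Lebesgue measure, at all scales simultaneously.

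\begin{prop}\label{p:spread}
For every $\ve>0$ there is $C$ with the following property. For every $\varrho>0$ there are finitely many $W\in\cs$ with $\|A_W\|\le\varrho$, and a probability vector $(q_W)$, such that
\[
\sum_Wq_W\,\lm\big(\BB\cap W^{-1}B(x,r)\big)\le Cr^{d-\ve}\quad\text{for all }x\in\R^d,\ 0<r\le1.
\]
\end{prop}

We prove this in \S\S\ref{ss:random}--\ref{ss:spread} and deduce Theorem \ref{t:content} in \S\ref{ss:content}.

\subsection{Random compositions and their overlaps}\label{ss:random}
Take $0<\rho\le1/2$ and a family $\cg$ as in \eqref{eq:select} with $O=\R^d$. Let $(p_g)$ be the probability vector proportional to $(\lm(G_g))$, so that $p_g\ll\lm(G_g)$. It is important that \emph{implied constants do not depend on $\rho$, on $\cg$, or on the matrices $M$ below}. When dependence on $\rho$ and $\cg$ is allowed we write $\ll_\cg$. Logarithms are to base $2$.

Let $\omega=(\omega_1,\omega_2,\dots)$ be independent random elements of $\cg$ with law $(p_g)$, and let $\sigma$ be the shift. Put $W_0=\mathrm{id}$ and
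\[
W_n=\omega_1\circ\dots\circ\omega_n,\qquad P_n=A_{W_n},\qquad\pi\omega=\lim_{n\to\infty}W_n(0)\in Y.
\]

For a $d\times d$ matrix $M$ and $g\in\cg$ define
\[
v(M)=\det(I+M^TM)^{1/2},\qquad R_M=\{u:|u|^2+|Mu|^2\le1\},
\]
\[
K_{M,g}=A_g\BB+R_M.
\]
The ellipsoid $R_M$ has volume $\lm(\BB)/v(M)$. It represents the resolution at which we observe the images, and $K_{M,g}$ is the shape of $g(\BB)$ at this resolution.

Put $J=I+M^TM$, so that $R_M=J^{-1/2}\BB$. Comparing support functions, we see that $K_{M,g}$ lies between the ellipsoid $(A_gA_g^T+J^{-1})^{1/2}\BB$ and its dilate by $\sqrt2$. Moreover $\det(A_gA_g^T+J^{-1})=\det(I+A_g^TJA_g)/\det J$, and $I+A_g^TJA_g$ lies between $I+(MA_g)^TMA_g$ and twice that matrix. Hence, for some $C_*=C_*(d)\ge1$,
\begin{equation}\label{eq:vol}
C_*^{-1}\frac{v(MA_g)}{v(M)}\le\lm(K_{M,g})\le C_*\frac{v(MA_g)}{v(M)}.
\end{equation}

Let $i(M,g)$ be the least integer $i\ge1$ with $2^{-i}\BB\subset K_{M,g}$. Since $K_{M,g}\subset2\BB$ is symmetric and convex, $2^{-di}\ll\lm(K_{M,g})\ll2^{-i}$ for this $i$. In particular,
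\[
i(M,g)\le\log\frac{v(M)}{v(MA_g)}+O(1).
\]
Let $n(M)$ be the least $n\ge0$ with $\rho^n\|M\|\le1$, and write $i_j=i(MP_j,\omega_{j+1})$. By telescoping, and since $\|M\|\le v(M)$,
\begin{equation}\label{eq:tele}
\sum_{j<n(M)}i_j\le\log v(M)+O(n(M)),\qquad n(M)\le1+\frac{\log v(M)}{\log(1/\rho)}.
\end{equation}
Here and below the index $j$ starts from $0$.

For $c\ge1$ we measure overlaps by the functions
\[
h^c_{M,i}=\sum_{g:\,i(M,g)=i}\frac{p_g}{\lm(K_{M,g})}\,\one_{g(0)+cK_{M,g}}.
\]
They increase with $c$ and satisfy
\begin{equation}\label{eq:h}
\int h^c_{M,i}\le c^d,\qquad h^c_{M,i}\ll2^{di},\qquad h^c_{M,i}(x)\le h^{c+1}_{M,i}(x')\ \text{ if }|x-x'|\le2^{-i}.
\end{equation}
Since $K_{M,g}\supset A_g\BB$, there is an integer $L\ge1$, depending only on $\rho$ and $\cg$, such that $\rho^L\le2^{-i(M,g)}$ for all $M$ and $g$. With $i=i(M,\omega_1)$, define
\begin{align*}
H_M(\omega)&=2C_*i^2\max\{1,h^5_{M,i}(\pi\omega)\},&\Lambda_M&=\prod_{j<n(M)}H_{MP_j}(\sigma^j\omega),\\
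H^*_M(\omega)&=2C_*i^2\max\{1,h^4_{M,i}(W_L(0))\},&\Lambda^*_M&=\prod_{j<n(M)}H^*_{MP_j}(\sigma^j\omega).
\end{align*}
By \eqref{eq:h} we have $1\le H^*_M\le H_M\ll_\cg1$. The variable $H^*_M$ depends only on $\omega_1,\dots,\omega_L$.

The next lemma, a version of Kraft's inequality, says that $\Lambda_M$ accounts for all concentration in excess of Lebesgue measure.

\begin{lem}\label{l:kraft}
Let $M$ be any matrix, $z\in\R^d$ and $n\ge0$. Put $Z_n=\{y\in\BB:|MW_n(y)-z|\le1\}$. Then
\begin{enumerate}[\upshape(1)]
\item $\EE\big[\Lambda_M^{-1}\one_{\{|M\pi\omega-z|\le1\}}\big]\ll v(M)^{-1}$;
\item $\EE\big[(\Lambda^*_M)^{-1}\lm(Z_n)\big]\ll_\cg v(M)^{-1}$.
\end{enumerate}
The constants are independent of $M$, $z$ and $n$.
\end{lem}
\begin{proof}
We have $\omega_{j+1}(Z_{j+1})\subset Z_j$ and $Z_j-Z_j\subset3R_{MP_j}$. In particular $\lm(Z_j)\ll v(MP_j)^{-1}$.

Given $\omega_1,\dots,\omega_j$, call $g\in\cg$ \emph{admissible} if $g(\BB)$ meets $Z_j$. Thus $Z_{j+1}\ne\emptyset$ exactly when $\omega_{j+1}$ is admissible. For admissible $g$ we have $Z_j\subset g(0)+3K_{MP_j,g}$. Let $S_{j,i}$ be the sum of $p_g/\lm(K_{MP_j,g})$ over the admissible $g$ with $i(MP_j,g)=i$. Then
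\begin{equation}\label{eq:S}
S_{j,i}\le h^3_{MP_j,i}(y)\quad\text{for every }y\in Z_j.
\end{equation}
When $Z_{j+1}\ne\emptyset$, put $\Gamma_j=2C_*i_j^2S_{j,i_j}>0$. By \eqref{eq:vol},
\[
\EE\bigg[\frac{\one_{\{Z_{j+1}\ne\emptyset\}}}{\Gamma_j\,v(MP_{j+1})}\,\bigg|\,\omega_1,\dots,\omega_j\bigg]\le\frac{\one_{\{Z_j\ne\emptyset\}}}{v(MP_j)}\sum_{i\ge1}\frac1{2i^2}\le\frac{\one_{\{Z_j\ne\emptyset\}}}{v(MP_j)}.
\]
Hence, for every $N\ge0$,
\begin{equation}\label{eq:kraft}
\EE\bigg[\frac{\one_{\{Z_N\ne\emptyset\}}}{v(MP_N)\prod_{j<N}\Gamma_j}\bigg]\le\frac1{v(M)}.
\end{equation}

For (1) take $N=n(M)$, so that $v(MP_N)\le2^{d/2}$. If $|M\pi\omega-z|\le1$, then $\pi\sigma^j\omega\in Z_j$ for all $j$. So $\Gamma_j\le H_{MP_j}(\sigma^j\omega)$ by \eqref{eq:S}, and \eqref{eq:kraft} gives (1).

For (2) take $N=\min\{n,n(M)\}$. Then $\lm(Z_n)\ll\one_{\{Z_N\ne\emptyset\}}v(MP_N)^{-1}$. Suppose that $Z_N\ne\emptyset$. For $j\le N-L$, the set $Z_j$ contains a point within $\rho^L$ of $\omega_{j+1}\circ\dots\circ\omega_{j+L}(0)$. Thus $\Gamma_j\le H^*_{MP_j}(\sigma^j\omega)$ by \eqref{eq:S} and \eqref{eq:h}. There are at most $L$ other factors $\Gamma_j$, each $\ll_\cg1$. Therefore $\prod_{j<N}\Gamma_j\ll_\cg\Lambda_M^*$, and \eqref{eq:kraft} gives (2).
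\end{proof}

\subsection{Induction on the rank}

\begin{lem}\label{l:rank}
Let $0\le k\le d$ and $0<\ve<1$. There are $\rho_0>0$ and $C$, independent of $\cg$, such that for $\rho\le\rho_0$ and all $M$ of rank at most $k$,
\begin{align}
\EE\log H_M&\le\ve\,\EE\, i(M,\omega_1)+C,\label{eq:one}\\
\EE\log\Lambda_M&\le\ve\log v(M)+C.\label{eq:all}
\end{align}
\end{lem}
\begin{proof}
For a given $k$, \eqref{eq:one} for all $\ve$ implies \eqref{eq:all} for all $\ve$. Indeed, $MP_j$ has rank at most $k$ and is independent of $\sigma^j\omega$. So \eqref{eq:one} and \eqref{eq:tele} give $\EE\log\Lambda_M\le\ve\log v(M)+O(n(M))$. This is at most $2\ve\log v(M)+O(1)$ when $\rho$ is small.

If $k=0$, then $i(M,g)=1$ and $H_M\ll1$, so \eqref{eq:one} holds. Let $k\ge1$, and assume the lemma for $k-1$. Let $\eta$ correspond to $\ve$ in Lemma \ref{l:convex}. Put $\ve'=\ve\eta/(4d^2)$, and take $\rho$ so small that \eqref{eq:all} holds in rank $k-1$ with $\ve'$ and a constant $C'$.

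Let $M$ have rank at most $k$. Choose a $k$-dimensional subspace $V$ with $V^\perp\subset\ker M$, and let $\Pi$ be the orthogonal projection onto $V$. Fix $i\ge1$ and put
\[
r=2^{-i},\qquad\cg_i=\{g:i(M,g)=i\},\qquad\Delta_i^c=\{h^c_{M,i}>r^{-\ve}\}.
\]
We estimate the probability that $\omega_1\in\cg_i$ and $\pi\omega\in\Delta_i^5$.

\smallskip
\noindent\textbf{Step 1: volume of the heavy set.}
Let $Q=r\BB+(V^\perp\cap\BB)$. Since $V^\perp\cap\BB\subset R_M$, we have $Q\subset2K_{M,g}$ for all $g\in\cg_i$. Consequently
\begin{equation}\label{eq:fat}
\Delta_i^5+5Q\subset\Delta_i^{15}.
\end{equation}
By \eqref{eq:h}, the $r$-neighbourhood of $\Delta_i^{15}$ lies in $\Delta_i^{16}$, which has measure at most $16^dr^\ve$. Lemma \ref{l:convex}, applied to the bodies $g(2\BB)\supset G_g$, gives
\begin{equation}\label{eq:theta}
\sum_{g\in\cg_i}p_g\theta_g\ll r^\eta,\qquad\text{where }\theta_g=\lm\big(2\BB\cap g^{-1}\Delta_i^{15}\big).
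\end{equation}

\smallskip
\noindent\textbf{Step 2: the rank drops after pulling back.}
Fix $g\in\cg_i$, and let $\gamma\le1$ be the $k$th singular value of $\Pi A_g$. If $|u|\le\gamma/2$, there is $y$ with $|y|\le1/2$ and $\Pi A_gy=\Pi u$. Then $u-A_gy\in V^\perp\cap\BB$, so $u\in K_{M,g}$. The minimality of $i$ now gives $\gamma\le4r$, which is also true when $i=1$.

Remove the $k$th term from the singular value decomposition of $r^{-1}\Pi A_g$. We obtain a matrix $M'$ of rank $k-1$ with
\[
\|M'-r^{-1}\Pi A_g\|\le4,\qquad\|M'\|\le r^{-1},\qquad\log v(M')\le2di.
\]
For $u\in R_{M'}$ we have $|\Pi A_gu|\le5r$ and $|A_gu|\le1$. Hence $A_gR_{M'}\subset5Q$. By \eqref{eq:fat}, the set $Y_g=Y\cap g^{-1}\Delta_i^5$ satisfies
\[
Y_g+R_{M'}\subset2\BB\cap g^{-1}\Delta_i^{15}.
\]
Choose a maximal family of points $y_l\in Y_g$ for which the sets $y_l+\frac12R_{M'}$ are disjoint. There are $\ll v(M')\theta_g$ such points, and every $y\in Y_g$ satisfies $|M'y-M'y_l|\le1$ for some $l$.

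\smallskip
\noindent\textbf{Step 3: probability of the heavy set.}
By Lemma \ref{l:kraft}(1), Markov's inequality and the induction hypothesis,
\begin{align*}
\PP(\pi\omega\in Y_g)&\le\PP(\log\Lambda_{M'}>\eta i/2)+2^{\eta i/2}\,\EE\big[\Lambda_{M'}^{-1}\one_{\{\pi\omega\in Y_g\}}\big]\\
&\le\frac{4d\ve'}{\eta}+\frac{2C'}{\eta i}+O(2^{\eta i/2}\theta_g).
\end{align*}
Now $\pi\omega=\omega_1(\pi\sigma\omega)$, and $\sigma\omega$ is independent of $\omega_1$. Multiplying by $p_g$, summing over $\cg_i$ and using \eqref{eq:theta}, we get
\begin{equation}\label{eq:heavy}
\PP(\omega_1\in\cg_i,\ \pi\omega\in\Delta_i^5)\le\PP(\omega_1\in\cg_i)\Big(\frac{\ve}{d}+\frac{2C'}{\eta i}\Big)+O(2^{-\eta i/2}).
\end{equation}
On the event $\omega_1\in\cg_i$, the bounds \eqref{eq:h} and $2\log i\le\ve i+O(1)$ give
\[
\log H_M\le2\ve i+O(1)+di\,\one_{\{\pi\omega\in\Delta_i^5\}}.
\]
Take expectations and sum over $i$, using \eqref{eq:heavy} and $\sum i2^{-\eta i/2}<\infty$. This yields $\EE\log H_M\le3\ve\,\EE\,i(M,\omega_1)+O(1)$. As $\ve$ is arbitrary, \eqref{eq:one} holds in rank $k$.
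\end{proof}

\subsection{Proof of Proposition \ref{p:spread}}\label{ss:spread}
We may assume $\ve<1$. Let $C$ and $\rho_0$ be given by Lemma \ref{l:rank} with $k=d$. By \eqref{eq:tele} we can fix $\rho\le\rho_0$, and then $\cg$, so that for all $M$ and $\omega$,
\begin{equation}\label{eq:fix}
\ve\sum_{j<n(M)}i_j+(C+1)n(M)\le2\ve\log v(M)+O(1).
\end{equation}
For $M=2^lI$ with $l\ge1$, consider the variables
\[
\zeta_j=\log H^*_{MP_j}(\sigma^j\omega)-\ve i_j-C.
\]
They satisfy $|\zeta_j|\ll_\cg1$, and $\zeta_j$ depends only on $\omega_1,\dots,\omega_{j+L}$. By \eqref{eq:one}, $\EE[\zeta_j\mid\omega_1,\dots,\omega_j]\le0$. So along each residue class modulo $L$ they are bounded supermartingale differences. Azuma's inequality, applied to each class, gives
\[
\PP\Big(\sum_{j<n(M)}\zeta_j>n(M)\Big)\le Le^{-c\,n(M)},
\]
with $c>0$ independent of $l$. Since $n(2^lI)\ge l/\log(1/\rho)$, these probabilities are summable in $l$. We also have $dl\le\log v(2^lI)\le2dl$. By the Borel--Cantelli lemma and \eqref{eq:fix}, there is an event $\Omega_0$ of probability at least $1/2$ on which
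\[
\Lambda^*_{2^lI}\ll_\cg2^{4d\ve l}\quad\text{for all }l\ge1.
\]

Given $\varrho$, choose $n\ge1$ with $\rho^n\le\varrho$, and let $(q_W)$ be the law of $W_n$ conditioned on $\Omega_0$. Lemma \ref{l:kraft}(2) with $M=2^lI$ and $z=2^lx$ shows that
\[
\sum_Wq_W\,\lm\big(\BB\cap W^{-1}B(x,2^{-l})\big)\ll_\cg2^{-l(d-4d\ve)}.
\]
Neither $\rho$ nor $\cg$ depends on $\varrho$. This proves the proposition with $4d\ve$ in place of $\ve$, which suffices.\qed

\subsection{Hausdorff content bound of $U\cap O$}\label{ss:content}
We now prove Theorem \ref{t:content}. We may assume $\lm(Y\cap O)>0$. Choose $0<\ve<1$ with $b:=a+2\ve<\hdimu\nu$. Let $\lambda$ be the measure on $Y$ given by Lemma \ref{l:frost}(1), and let $\eta<\ve$ be given by Lemma \ref{l:convex}. We apply Lemma \ref{l:frost} on the $d$-Ahlfors regular space $\BB$.

Take a new family $\cg$ as in \eqref{eq:select}, for the set $O$ and a small $\rho$. Take $(q_W)$ from Proposition \ref{p:spread}, with exponent $\eta/2$ and a small $\varrho$. We shall choose $\rho$ first and $\varrho$ afterwards. All implied constants are independent of $O,\rho,\cg$ and $\varrho$. Define the measures
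\[
m=\sum_{g}\lm(G_g)\frac{\lm|_{g(\BB)}}{\lm(g(\BB))},\qquad\kappa=\sum_{g,W}\lm(G_g)\,q_W\,(g\circ W)_*(\lm|_\BB).
\]
Apply Lemma \ref{l:frost}(2) to the measure $\sum q_WW_*(\lm|_\BB)$ and to each $g$. This gives, for all Borel sets $S$,
\begin{equation}\label{eq:compare}
\kappa(S)\ll r^{-\eta/2}\,m(S^{[r]}),\qquad0<r\le1.
\end{equation}

Put $C_1=5^d\lm(\BB)$. For dyadic $r\le1$ let
\[
D_r=\{x:m(B(x,3r))>C_1r^{d-\ve}\}.
\]
If $r\ge\rho$ and $g(\BB)$ meets $B(x,3r)$, then $G_g\subset B(x,5r)$. Since the $G_g$ are disjoint, $D_r=\emptyset$ for $r\ge\rho$. As $m$ has bounded density, there is $r_0=r_0(\cg)>0$ such that $D_r=\emptyset$ for $r<r_0$ as well.

At points $x\in D_r^{[3r]}$ we have $m(B(x,6r))>C_1r^{d-\ve}$, whereas $\int m(B(x,6r))\,dx\ll r^d$. Thus $\lm(D_r^{[3r]})\ll r^\ve$. Lemma \ref{l:convex} gives $m(D_r^{[2r]})\ll r^\eta$, and so by \eqref{eq:compare},
\begin{equation}\label{eq:bad}
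\sum_{r\text{ dyadic}}\kappa\big(D_r^{[r]}\big)\ll\sum_{r<\rho\text{ dyadic}}r^{\eta/2}\ll\rho^{\eta/2}.
\end{equation}

Take $\varrho<r_0/2$. Call a pair $(g,W)$ \emph{good} if $g\circ W(\BB)$ meets no $D_r$. If this set does meet $D_r$, then it lies in $D_r^{[r]}$. By \eqref{eq:bad}, the weights $\lm(G_g)q_W$ of the pairs that are not good therefore sum to $O(\rho^{\eta/2})$. In view of \eqref{eq:select}, we can choose $\rho$ so small that the good pairs have total weight at least $\lm(Y\cap O)/4$.

Let $\kappa'\le\kappa$ be the part of $\kappa$ coming from good pairs. If $r\le1$ is dyadic and $\kappa'(B(x,r))>0$, then $B(x,r)$ contains a point $x'\notin D_r$. By \eqref{eq:compare},
\begin{equation}\label{eq:good}
\kappa'(B(x,r))\le\kappa(B(x',2r))\ll r^{-\eta/2}m(B(x',3r))\ll r^{d-2\ve}.
\end{equation}
Finally, put
\[
\xi=\sum_{(g,W)\text{ good}}\lm(G_g)\,q_W\,(g\circ W)_*\lambda.
\]
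Its mass is at least $\lm(Y\cap O)/4$. It is carried by $U\cap O$, because $g\circ W$ is $\nu$-nonsingular and maps $Y$ into $O$. By Lemma \ref{l:frost}(2) and \eqref{eq:good},
\[
\xi(B(x,r))\ll r^{b-d}\kappa'(B(x,2r))\ll r^{b-2\ve}=r^a.
\]
The mass distribution principle gives $\hc^a(U\cap O)\gg\lm(Y\cap O)$. This proves Theorem \ref{t:content}. Together with Lemma \ref{l:N3}, it completes the proof of Theorem \ref{t:main}.\qed

\section{Application to self-affine measures}\label{s:sa}

\begin{proof}[Proof of Theorem \ref{t:sa}]
Let $\{g_n\}$ list all finite compositions of the $\phi_i$ in order of length. Iterating the equation for $\nu$ gives $\nu\ge c_n(g_n)_*\nu$ with $c_n>0$, so each $g_n$ is $\nu$-nonsingular. Also $|g_n(Y)|\to0$, and the images of any given length cover $Y$. Hence Theorem \ref{t:content} applies.

Put $\alpha=\hdimu\nu$. As before $s\le\alpha\le d$. Fix $0<t<s$, and let $a=\alpha-s+t$. Every ball $B$ of the space $Q$ contains a Euclidean ball $O$ of comparable measure. For $\ell$ large, those $B_n$ with $n\ge\ell$ which meet $\frac12O$ lie in $O$. By Theorem \ref{t:content}, their union has $a$-dimensional content $\gg\lm(O)$. Lemma \ref{l:shrink} gives $\hc^t(B\cap\bigcup_{n\ge\ell}E_n)\gg\lm(B)$. The first assertion now follows from Theorem \ref{t:lip} on $Q$.

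For the second assertion we may assume $\alpha>0$ and $r_n\le1$. Take $E_n=B(x_n,r_n^\tau)$ and $s=\alpha/\tau$, so that $\hc^s(E_n)\asymp r_n^\alpha$.
\end{proof}

\section{Proof of Theorem \ref{t:sharp}}\label{s:sharp}

In this section $X=[0,1]^d$ and $X_\tau=[\tau,1]\times[0,1]^{d-1}$. Both examples use maps that cover the cube with the images of a thin layer of $X$, while compressing the rest of $X$ into a very small set.

\subsection{Construction of the measure}

\begin{lem}\label{l:counter}
Let $0<u<d$. Suppose that for all $0<\tau<1/4$ and $\ve>0$ there is a finite family $\cg(\tau,\ve)$ of smooth $\tau$-Lipschitz embeddings $g:X\to X_\tau$ with
\[
[2\tau,1-2\tau]^d\subset\bigcup_gg(X)\quad\text{and}\quad\hc^u\Big(\bigcup_gg(X_\tau)\Big)<\ve.
\]
Then some probability measure on $X$ without the transference property has a replicating system consisting of such maps.
\end{lem}
\begin{proof}
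Let $\ve_0>0$ be small and $\tau_k=2^{-k-2}$ for $k\ge1$. Define inductively
\[
\ve_k=\ve_02^{-k}\prod_{l<k}(1+\#\cg_l)^{-1},\qquad\cg_k=\cg(\tau_k,\ve_k),\qquad S_k=\bigcup_{g\in\cg_k}g(X_{\tau_k}).
\]
Let $\nu=\sum_Wc_WW_*(\lm|_{X_{1/2}})$, where $W$ runs over all non-empty finite compositions of maps in $\bigcup\cg_k$, and the $c_W>0$ are chosen to give total mass $1$. The maps in $\bigcup\cg_k$ form a replicating system for $\nu$. As $\nu$ is absolutely continuous, $\hdimu\nu=d$.

Write $W=g^{(1)}\circ\dots\circ g^{(m)}$ with $g^{(i)}\in\cg_{k_i}$, and let $j$ be maximal with $k_1<\dots<k_j$. Either $j=m$ or $k_{j+1}\le k_j$. In both cases the maps following $g^{(j)}$ in this expression send $X_{1/2}$ into $X_{\tau_{k_j}}$. Hence
\[
W(X_{1/2})\subset g^{(1)}\circ\dots\circ g^{(j-1)}(S_{k_j}).
\]
For $k_j=k$ there are at most $\prod_{l<k}(1+\#\cg_l)$ possible prefixes, and all are $1$-Lipschitz. So $\nu$ is carried by a set of $u$-dimensional content at most $\ve_0$. Cover this set by Euclidean balls $B(c_i,\rho_i)$ with $\sum\rho_i^u\ll\ve_0$, and let $U$ be the part of their union in $X$.

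For $\ve_0$ small, the balls $B(c_i,2\rho_i)$ have total volume less than $1$. So there is $x\in X$ outside all of them at which the finite measure giving mass $\rho_i^u$ to $c_i$ has finite upper density with respect to $\lm$. If $B(c_i,\rho_i)$ meets $B(x,r)$, then $\rho_i<r$ and $|c_i-x|<2r$. Therefore
\[
\hc^u(U\cap B(x,r))=O(r^d)=o(r^u)\quad\text{as }r\to0,
\]
and $U\notin\scg^d(X)$.

On the other hand, $U$ is open in $X$, so there are balls $B_n\subset U$ of $X$ with $r_n\to0$ and $\limsup B_n=U$. They satisfy \eqref{eq:hyp} with $E_n=B_n$ and $s=d$. Thus $\nu$ does not have the transference property.
\end{proof}

\subsection{Smooth maps in the plane}
Fix $\tau$. Let $\phi:[0,1]\to[0,1]$ be smooth, equal to $1$ on $[0,\tau/2]$ and to $0$ on $[\tau,1]$. Put $\rho=\tau/(2+\|\phi'\|_\infty)$. Choose finitely many points $x_0\in[2\tau,1-2\tau]^2$ such that the rectangles $x_0+[0,\rho\tau/2]\times[0,\rho]$ cover this square. For $0<r\le\rho$ consider the maps
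\[
g(t,y)=x_0+\big(\rho t,\ ry+e\phi(t)\big),\qquad e\in r\Z\cap[0,\rho].
\]
They are $\tau$-Lipschitz embeddings of $X$ into $X_\tau$ with constant Jacobian $\rho r$, and their images cover the chosen rectangles. The set $g(X_\tau)$ does not depend on $e$ and lies in a $\rho\times r$ rectangle. Hence $\hc^{3/2}(\bigcup g(X_\tau))=O_\tau(r^{1/2})$, which tends to $0$ with $r$. Lemma \ref{l:counter} proves Theorem \ref{t:sharp}(1).\qed

\subsection{Affine maps from a small Kakeya set}
Let $K_0\subset\R^n$ be as in Theorem \ref{t:sharp}(2). There are $c>0$ and a sequence of scales $r\to0$ at which $K_0$ is covered by $r^{c-n}$ balls of radius $r$. We work only with these scales. Choose an integer $N\ge2$ with $cN\ge3$, and put $d=nN$. The product $K_0^N\subset\R^d$ contains a unit segment in every direction and is covered by $O(r^{3-d})$ balls of radius $r$.

For $e\in[0,1]^{d-1}$, the first coordinates of a unit segment parallel to $(1,e)$ contain an interval $[jc_0,(j+1)c_0]$ with $j\in\Z$, where $c_0=1/(2\sqrt d)$. Take the union of finitely many translates of $K_0^N$ and dilate it by $1/c_0$. We obtain a bounded set $K$, still covered by $O(r^{3-d})$ balls of radius $r$, which contains a segment
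\[
\{(w,z(e)+we):0\le w\le1\}
\]
for every $e\in[0,1]^{d-1}$. The points $z(e)$ are bounded.

Fix $\tau$. We use a projective transformation of the kind by which Tao \cite{Ta} related the Kakeya and Nikodym problems. The map $\Phi(w,z)=(\tau/w,z/w)$ is Lipschitz on $K\cap\{\tau\le w\le1\}$. The image $K'$ of this set is therefore covered by $O_\tau(r^{3-d})$ balls of radius $r$. It contains the segments
\[
\{(t,\ e+tz(e)/\tau):\tau\le t\le1\}.
\]
For $e\in r\Z^{d-1}\cap[0,1]^{d-1}$ define the invertible affine map
\[
\psi_e(t,y)=\big(t,\ e+tz(e)/\tau+4ry-2r(1,\dots,1)\big).
\]
The sets $\psi_e(X)$ cover a slab $[0,c_1\tau r]\times[0,1]^{d-1}$, where $c_1>0$ is independent of $r$. The sets $\psi_e(X_\tau)$ lie within distance $O(r)$ of $K'$.

On $X$, the maps $\psi_e$ and their derivatives are $O_\tau(1)$. So there is $\rho=\rho(\tau)\in(0,1)$ such that $g=x_0+\rho\psi_e$ is $\tau$-Lipschitz and maps $X$ into $X_\tau$ for all $x_0\in[2\tau,1-2\tau]^d$. Choose $O_\tau(r^{-1})$ such points $x_0$ for which the corresponding slabs cover $[2\tau,1-2\tau]^d$. The resulting family of maps satisfies
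\[
\hc^{d-1}\Big(\bigcup_gg(X_\tau)\Big)=O_\tau\big(r^{-1}\cdot r^{3-d}\cdot r^{d-1}\big)=O_\tau(r).
\]
Lemma \ref{l:counter} with $u=d-1$ proves Theorem \ref{t:sharp}(2).\qed

\begin{thebibliography}{99}

\bibitem{BK} B.~B\'ar\'any and A.~K\"aenm\"aki. Ledrappier--Young formula and exact dimensionality of self-affine measures. \emph{Adv. Math.}, 318:88--129, 2017.

\bibitem{BS} J.~Barral and S.~Seuret. Heterogeneous ubiquitous systems in $\R^d$ and Hausdorff dimension. \emph{Bull. Braz. Math. Soc. (N.S.)}, 38(3):467--515, 2007.

\bibitem{BV} V.~Beresnevich and S.~Velani. A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures. \emph{Ann. of Math. (2)}, 164(3):971--992, 2006.

\bibitem{Co} A.~C\'ordoba. The Kakeya maximal function and the spherical summation multipliers. \emph{Amer. J. Math.}, 99(1):1--22, 1977.

\bibitem{Da1} E.~Daviaud. An heterogeneous ubiquity theorem, application to self-similar measures with overlaps. arXiv:2204.01302, 2022.

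\bibitem{Da2} E.~Daviaud. Dynamical Diophantine approximation and shrinking targets for $C^1$ weakly conformal IFSs with overlaps. \emph{Ergodic Theory Dynam. Systems}, 45(6):1777--1826, 2025.

\bibitem{Du} A.~Durand. Ubiquitous systems and metric number theory. \emph{Adv. Math.}, 218(2):368--394, 2008.

\bibitem{EB} S.~Eriksson-Bique. A new Hausdorff content bound for limsup sets. \emph{Adv. Math.}, 445:Paper No. 109638, 2024.

\bibitem{Fa} K.~Falconer. Sets with large intersection properties. \emph{J. London Math. Soc. (2)}, 49:267--280, 1994.

\bibitem{Fe} D.-J. Feng. Dimension of invariant measures for affine iterated function systems. \emph{Duke Math. J.}, 172(4):701--774, 2023.

\bibitem{He1} Y.~He. A unified approach to mass transference principle and large intersection property. \emph{Adv. Math.}, 471:Paper No. 110267, 2025.

\bibitem{He2} Y.~He. A dimensional mass transference principle from balls to open sets and applications to dynamical Diophantine approximation. arXiv:2508.03359, 2025.

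\bibitem{KR} H.~Koivusalo and M.~Rams. Mass transference principle: from balls to arbitrary shapes. \emph{Int. Math. Res. Not. IMRN}, (8):6315--6330, 2021.

\bibitem{OA} OpenAI. Every four-dimensional Kakeya set has full Hausdorff dimension. Preprint, github.com/openai/math, 2026.

\bibitem{Ta} T.~Tao. The Bochner--Riesz conjecture implies the restriction conjecture. \emph{Duke Math. J.}, 96(2):363--375, 1999.

\bibitem{WZ} H.~Wang and J.~Zahl. Volume estimates for unions of convex sets, and the Kakeya set conjecture in three dimensions. arXiv:2502.17655, 2025.

\end{thebibliography}
\end{document}
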